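# The optimal rate of decay of geometry for C² unimodal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaling factors of a non-renormalizable $C^3$ unimodal map of critical order $\ell\le 2$ are known to decay exponentially, at an unspecified rate. We prove decay of geometry for $C^2$ maps and determine the optimal rate. For $\ell=2$, the scaling factor after the $k$-th non-central return is $o(k^{-1/4}2^{-k/4})$. This cannot be improved, even for quadratic polynomials. For $1<\ell<2$ the decay is doubly exponential, and we find the optimal exponent.

## 1. Introduction

A *$C^2$ unimodal map of order $\ell>1$* is a $C^1$ self-map $f$ of a compact interval which maps the boundary into itself, has a single critical point $0$, is $C^2$ elsewhere, and satisfies
$$f(x)=f(0)\pm|\phi(x)|^\ell$$
near $0$, where $\phi$ is a local $C^2$ diffeomorphism fixing $0$. This includes all $C^3$ maps with a non-degenerate critical point. We always assume that $f$ is non-renormalizable and that $0$ is recurrent and not periodic.

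Let $I^0$ be the open interval bounded by the orientation-reversing fixed point and its other preimage. Let $I^n\ni0$ be the central domain of the first return map to $I^{n-1}$. Level $n-1$ is *central* if the first return of $0$ to $I^{n-1}$ lies in $I^n$. Let $n_1-1<n_2-1<\cdots$ be the non-central levels, and put $n_0=0$ and
$$\lambda_n=|I^n|/|I^{n-1}|.$$

### Previous results

*Decay of geometry* is the estimate $\lambda_{n_k+1}\le C\rho^k$ for some $\rho<1$.

- Lyubich [L1] proved it for S-unimodal maps with $\ell=2$. His note [L3] completes that proof by excluding parabolic towers with essentially bounded geometry. Another proof is due to Graczyk, Sands and Świątek [GSS]. Kozlovski's work [K] removes the Schwarzian condition for $C^3$ maps.
- The strongest general result I know is Shen's [S]: decay of geometry holds for $C^3$ maps with $1<\ell\le2$. Olivares-Vinales [O, §2] records that this proof gives a rate depending only on $\ell$, without a value for it.
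- For the Fibonacci combinatorics and $\ell=2$, Lyubich and Milnor [LM] found the exact rate $2^{-k/3}$.
- For $\ell>2$ decay of geometry fails, because Fibonacci maps have bounded geometry; see [KN].

### New results

**Theorem 1.** *Let $f$ be a $C^2$ unimodal map of order $\ell$ as above.*

*(a) If $\ell=2$, then*
$$\lambda_{n_k+1}=o\big(k^{-1/4}\,2^{-k/4}\big).$$
*Moreover, for some $C=C(f)$,*
$$\lambda_{n_k+1}^2\,\lambda_{n_k}\le C\,2^{-k},\qquad |I^{n_k}|\le C^k\,2^{-k^2/6}.$$

*(b) If $1<\ell<2$, there is $\kappa=\kappa(f)>0$ such that, for large $k$,*
$$\lambda_{n_k+1}\le \exp(-\kappa\tau^k),\qquad \tau=\frac{1+\sqrt{1+4\ell}}{2\ell}>1.$$

**Theorem 2.** *These rates are optimal.*

*(a) For every positive sequence $\eta_k\to0$ there is a real non-renormalizable polynomial $x^2+c$ with recurrent critical point such that*
$$\lambda_{n_k+1}\ge\eta_k\,k^{-1/4}2^{-k/4}\quad\text{for infinitely many }k.$$

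*(b) The family $|x|^\ell+c$ contains a Fibonacci map with $n_k=k$ for which $\lambda_k\asymp2^{-k/3}$ if $\ell=2$, and $\log(1/\lambda_k)\asymp\tau^k$ if $1<\ell<2$.*

Theorem 1 thus weakens the smoothness hypothesis of the decay theorems in [L3, S] and replaces their conclusion by the best possible one. It also shows that the Fibonacci rate is the slowest on average, while Theorem 2(a) shows that it is not the slowest level by level. Theorem 2(b) is included for completeness; for $\ell=2$ it is due to [LM].

The proof uses an almost monotone quantity $Z_k$, a real analogue of Lyubich's asymmetric modulus [L2]. The idea of proving decay by real cross-ratio estimates is Shen's [S]. We treat central cascades of all lengths at once, so parabolic towers are not needed.

Besides the elementary properties of first return maps to nice intervals, we use two published facts about $C^2$ maps.

**(R) Real bounds** ([SV, Theorem A]; see also [M, T]). There is $\lambda_*<1$ such that $\lambda_{n_k+1}\le\lambda_*$ for all large $k$.

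**(W) No wandering intervals** ([MS, Ch. IV], [SV]). In particular, by the contraction principle, the maximal length of an interval that some iterate maps into $I^n$ tends to $0$ as $n\to\infty$.

A $C^2$ change of coordinates alters lengths by bounded factors. We therefore assume that $f(x)=f(0)+|x|^\ell$ near $0$. In §§3–5, $k$ is large and $C$ denotes constants depending only on $f$.

## 2. Cross-ratios

For intervals $A\subset B=(a,d)$ put
$$L(A:B)=\int_A\Big(\frac1{x-a}+\frac1{d-x}\Big)dx,\qquad [A:B]=\tanh\frac{L(A:B)}4\in(0,1].$$
We allow $B$ to be a half-line. Both quantities are Möbius invariant and decrease when $B$ is enlarged. We use the following facts freely.

- $|A|/|B|\le[A:B]\le L(A:B)/4$, with equality on the left for concentric intervals.
- If $B\subset B'$ are concentric, then $L(A:B')\le (|B|/|B'|)\,L(A:B)$.
- $[A:B']\le[A:B][B:B']$ whenever $A\subset B\subset B'$. This is Grötzsch's inequality, since $-\frac1{2\pi}\log[A:B]$ is the modulus of the annulus between the discs with diameters $A$ and $B$.

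If $B_\pm$ are the components of $B\setminus A$ and $s=[A:B]$, then
$$\chi(A:B):=\frac{|A||B|}{|B_-||B_+|}=\frac{4s}{(1-s)^2},\qquad \frac{d\log s}{d\log\chi}=\frac{1-s}{1+s}.\tag{1}$$
In particular $|A|\le\chi\,|B_\pm|$. If $B$ is a half-line, equality holds for the bounded component.

For disjoint intervals $A,B\subset S$, let $S(A|B)$ be the component of $S\setminus\overline B$ containing $A$.

**Lemma 1.** *Let $A,B\Subset S$ have disjoint closures. If $[B:S]\le K[A:S]$ with $K\ge1$, then*
$$[B:S]\,[A:S(A|B)]\le K\,[A:S]\,[B:S(B|A)].$$

*Proof.* Normalize $S=(0,\infty)$, $A=(a,a')$, $B=(b,b')$ with $a'<b$. Then
$$\frac{\chi(A:S(A|B))}{\chi(A:S)}=\frac b{b-a'}=\frac{\chi(B:S(B|A))}{\chi(B:S)}.$$
By (1), $\log s$ is an increasing concave function of $\log\chi$. If $[B:S]\le[A:S]$, concavity gives the inequality with $K=1$. Otherwise $[A:S(A|B)]\le[B:S(B|A)]$, and the hypothesis gives the inequality. ∎

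The next lemma is a form of the standard $C^2$ distortion estimates of [MS, Ch. IV].

**Lemma 2.** *There is a function $\omega(r)\to0$ as $r\to0$ with the following property. Suppose $g=f^n$ is a diffeomorphism on $B$, and $|f^iB|\le r$ for $i<n$, with $r$ small. For $A\subset B$ put $E=\omega(r)\sum_{i<n}|f^iA|$. Then*
$$L(A:B)\le L(gA:gB)+E,\qquad \int_A|g''/g'|\le2L(gA:gB)+2E.$$

*Proof.* Let $F_g(x,y)=\log|(g(x)-g(y))/(x-y)|$. On either side of $0$ the power map has negative Schwarzian derivative, so near $0$
$$\partial_1\partial_2F_f=\frac{f'(x)f'(y)}{(f(x)-f(y))^2}-\frac1{(x-y)^2}<0 .$$
Away from $0$, $\partial_2F_f$ is uniformly continuous near the diagonal. The chain rule therefore gives, for $a\le d$ and $x$ in $B$,
$$\partial_2F_g(a,x)-\partial_2F_g(d,x)\ge-\omega(r)\sum_{i<n}|Df^i(x)|.$$
Here $\partial_2F_g(a,x)=\frac{g'(x)}{g(x)-g(a)}-\frac1{x-a}$. Let $a,d$ tend to the endpoints of $B$ and integrate over $A$. This gives the first estimate.

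For the second, apply the same inequality to the pairs $(a,x)$ and $(x,d)$. Up to the error term, $g''(x)/2g'(x)=\partial_2F_g(x,x)$ lies between $\frac{g'(x)}{g(x)-g(d)}$ and $\frac{g'(x)}{g(x)-g(a)}$. Integrate again. ∎

Write $A^*=\{|x|^\ell:x\in A\}$. If $B$ lies on one side of $0$, the same computation gives
$$[A:B]\le[A^*:B^*],\quad\text{strictly if }A\Subset B.\tag{2}$$

## 3. The principal nest

### Notation

Put
$$T_k=I^{n_k}=(-t_k,t_k),\qquad T_k'=I^{n_k+1}=(-t_k',t_k'),$$
$$\Lambda_k=t_k'/t_k=\lambda_{n_k+1},\qquad \nu_k=t_{k+1}/t_k\le\Lambda_k,\qquad N_k=n_{k+1}-n_k-1.$$

A *landing domain* of $T_k$ is a component of $\bigcup_{n\ge0}f^{-n}T_k$. The first landing map sends it diffeomorphically onto $T_k$, and its images up to the landing time are pairwise disjoint landing domains. Let $\Sigma_k\le C$ be the supremum of the total length of such an orbit.

Let $R_k$ be the first return map to $T_k$. Put $P_k=R_k|T_k'$ and $v_k=P_k(0)$. Write the landing domain of $T_k$ containing $f(0)$ as $f(0)+U_k$. Then
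$$P_k(x)=h_k(|x|^\ell),\qquad U_k\cap[0,\infty)=[0,(t_k')^{\ell}),$$
where $h_k:U_k\to T_k$ is the translated landing map.

When $k$ is fixed we drop the index. We write $I^{n_k+i}=(-a_i,a_i)$ and
$$I=T_{k+1}=(-a_{N+1},a_{N+1}),\qquad S=(-a_N,a_N).$$
Thus $v\in S\setminus I$. The *layers* are the intervals $\pm A^i$, where $A^i=(a_{i+1},a_i)$ and $0\le i\le N$. There is a sign $\sigma=\sigma_k$ with $P(a_{i+1})=\sigma a_i$ for $0\le i\le N$. For $i\ge1$, $P$ maps $\pm A^i$ diffeomorphically onto $\sigma A^{i-1}$.

A *cell* is a non-central return domain of $T$, or a preimage of one under $P^i|\pm A^i$. On a cell in $\pm A^i$ put $G=R^{i+1}$. This is the Bernoulli map of [L2, L3]. It sends every cell diffeomorphically onto $T$.

Let $W\subset T$ be a landing domain of $I$. The points $\pm a_i$ never enter $I$. So if $W\ne I$, then $W$ lies in a cell and $GW$ is again a landing domain. Hence the landing map of $W$ is $G^p$ for some $p\ge0$, and it extends to a diffeomorphism $G^p:\widetilde W\to T$.

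Here $\widetilde I=T$, and every other $\widetilde W$ lies in a cell. The intervals $\widetilde W$ are nested or disjoint, and their endpoints never enter $I$. If a landing domain $W'$ meets $\widetilde W$, then $\widetilde{W'}\subset\widetilde W$.

Composing with the landing map to $T_k$, we see that every landing map to $T_{k+1}$ extends diffeomorphically onto $T_k$.

### Distortion

Let $r_k$ be the maximal length of an interval that some iterate maps into $T_k$, and put $\epsilon_k=\omega(r_k)\Sigma_k$. By (W), $\epsilon_k\to0$. We write
$$x\preceq y\quad\text{for}\quad x\le(1+C\epsilon_k)\,y.$$

By Lemma 2 and (R), every landing map $g$ to $T_k$ satisfies
$$\log\frac{\sup|g'|}{\inf|g'|}\le C(\nu_{k-1}+\Sigma_k)\le C.\tag{3}$$
Suppose $Y\subset B$, where $B$ lies on one side of $0$ in a return domain of $T$ with return time $r$. Then (2), (3) and Lemma 2 give
$$\sum_{i=1}^r|f^iY|\le C\Sigma_k\frac{|RY|}t,\qquad L(Y:B)\le L(Y^*:B^*)\le L(RY:RB)+C\epsilon_k\frac{|RY|}t.\tag{4}$$

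Let $W',W$ be landing domains of $I$. We say that $W'$ *precedes* $W$ if $W$ belongs to the $G$-orbit of the first image $f^jW'$, $j\ge0$, that lies in $T$. Every landing domain precedes $I$. If $W'\ne W$ precedes $W$, so does $fW'$, because $G\circ P=G$ on the layers with $i\ge1$.

The next lemma is what allows $C^2$ smoothness. Related sums of lengths are estimated in [K, T].

**Lemma 3.** *Suppose $W'$ precedes $W=f^nW'$. Then*
$$\sum_{i=0}^n|f^iW'|\le C\,\Sigma_k\,L(W:T).$$
*If $f^n$ maps $B\supset W'$ diffeomorphically into $T$, then $[W':B]\preceq[W:f^nB]$.*

*Proof.* Measure lengths inside $T$ in units of $t$, so that $T=(-1,1)$. By (3) and (4), the first claim follows if the images of $W'$ that lie in $T$ have total length at most $C\,L(W:T)$.

Consider one step $Y=GY'$ of the orbit, with $Y'\subset\pm A^i$. Put
$$e(Y')=\sum_{j=0}^i|P^jY'|,\qquad L_0=L(Y:T)+C\epsilon_k\big(e(Y')+|Y|\big).$$
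By (4), each $P^jY'$ has hyperbolic length at most $L_0$ in its layer. Hence $e(Y')\le L_0/4$.

If $i\ge1$, then $Y'\subset T'$, so
$$L(Y':T)\le\lambda_*L_0\le L_0-4(1-\lambda_*)e(Y').$$
If $i=0$ and, say, $Y'\subset(0,1)$, then
$$L(Y':T)=L(Y':(0,1))-\int_{Y'}\Big(\frac1x-\frac1{1+x}\Big)dx\le L_0-\frac{e(Y')}2.$$
In both cases, for a fixed $\kappa>0$,
$$L(Y':T)+\kappa\, e(Y')\le L(Y:T)+C\epsilon_k\big(e(Y')+|Y|\big).$$

Sum over all steps. We have $|Y|\le e(Y)$ except when $Y=W$, and $|W|\le L(W:T)$. Thus
$$(\kappa-2C\epsilon_k)\sum e(Y')\le(1+C\epsilon_k)L(W:T),$$
which proves the first claim.

Since $L(W:T)\le L(W:f^nB)$, Lemma 2 now gives $L(W':B)\preceq L(W:f^nB)$. The second claim follows by concavity of $\tanh$. ∎

Taking $W=I$ gives $\Sigma_{k+1}\le C\nu_k$. With (3), this yields
$$\epsilon_k\le C\nu_{k-1},\qquad \sup|h_k'|/\inf|h_k'|\le1+C\nu_{k-1}.\tag{5}$$

## 4. An almost monotone quantity

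Define
$$\beta_k=\sup_J\,[J^*:(A^0)^*],\qquad X_k=\frac{|U_k|}{t_k^\ell}\ge\Lambda_k^\ell,\qquad Z_k=\frac{|U_k|\,\beta_k}{t_k^2},$$
where $J$ runs over the non-central return domains of $T_k$. The exponent in $Z_k$ is $2$ for every $\ell$.

Let $W$ be a landing domain of $I$ contained in a layer $A$. We claim that
$$[W:\widetilde W]\le[W^*:\widetilde W^*]\preceq\nu,\qquad [W:A]\le[W^*:A^*]\preceq\nu\beta.\tag{6}$$
The first estimate is Lemma 3 applied to $fW$. Submultiplicativity then gives the second when $A=\pm A^0$. For $A=\pm A^i$ with $i\ge1$, (4) and (2) give
$$L(W^*:(A^i)^*)\le\Big(1+C\epsilon_k\frac{|A^{i-1}|}t\Big)L\big((PW)^*:(A^{i-1})^*\big).$$
The product of these factors over all layers is at most $e^{C\epsilon_k}$. This proves (6).

Let $V=h(U_{k+1})$ be the landing domain of $I$ containing $v$. It lies in the layer $S(V|I)=\pm A^N$. By Lemma 3 and (6),
$$\frac{|U_{k+1}|}{|U_k|}\preceq[V:T]\le[V:S]\,\frac{a_N}t\preceq\nu\beta\,\frac{a_N}t.\tag{7}$$
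Also $[U_{k+1}:h^{-1}S]\preceq[V:S]\preceq\nu\beta\le\lambda_*$. The right endpoint of $h^{-1}S$ is $t_{k+1}^\ell$, and $0\in U_{k+1}$. So (1) gives
$$X_{k+1}\le C\nu_k\beta_k.\tag{8}$$

If $J'$ is a non-central return domain of $I$, then $W=P(J')$ is a landing domain of $I$ in $S$, different from $V$. The map $h$ sends $((t_{k+1}')^{\ell},t_{k+1}^\ell)$ onto $S(W|V)$. Lemma 3 therefore gives
$$\beta_{k+1}\preceq\sup_W\,[W:S(W|V)].\tag{9}$$
Here and below, $W$ runs over these intervals $P(J')$.

Finally, put
$$\gamma_k=\sup\Big\{\frac{[V:B]}{[V^*:B^*]}\;:\;\widetilde V\subset B\subset S(V|I)\Big\}\le1 .$$

**Proposition 4.** $Z_{k+1}\preceq\gamma_kZ_k$.

*Proof.* Put $\Pi(W)=[V:T]\,[W:S(W|V)]$. By (7) and (9), it suffices to show that $\Pi(W)\preceq\gamma\nu^2\beta$. Note that (6) gives $[V:S(V|I)]\preceq\gamma\nu\beta$.

*Case 1: $W=I$.* Since $[V:S]\preceq\nu\le[I:S]$, Lemma 1 gives
$$\Pi(I)\le\frac{a_N}t[V:S][I:S(I|V)]\preceq\frac{a_N}t[I:S][V:S(V|I)]\preceq\gamma\nu^2\beta.$$

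*Case 2: $V\cap\widetilde W=\emptyset$.* Then $\widetilde W\subset S(W|V)$, so $[W:S(W|V)]\preceq\nu$. Hence
$$\Pi(W)\preceq\gamma\nu^2\beta\,a_N/t.\tag{10}$$

*Case 3: $W\ne I$ and $V\subset\widetilde W$.* The map $G^p:\widetilde W\to T$ sends $W$ to $I$, and sends $V$ to a landing domain $Y\ne I$. By Lemma 3,
$$[W:S(W|V)]\preceq[I:T(I|Y)],\qquad [V:\widetilde W]\le\gamma[V^*:\widetilde W^*]\preceq\gamma[Y:T].$$
We have $[Y:T]\preceq\nu=[I:T]$, and $T(Y|I)$ contains the layer of $Y$. So Lemma 1 and (6) give
$$[Y:T][I:T(I|Y)]\preceq\nu\,[Y:T(Y|I)]\preceq\nu^2\beta.$$
Hence
$$\Pi(W)\preceq\gamma\nu^2\beta\,[\widetilde W:T].\tag{11}$$
This covers all cases. ∎

### Proof of Theorem 1(b)

Proposition 4 gives $Z_k\le e^{o(k)}$. By (7),
$$t_{k+2}^\ell\le|U_{k+1}|\le CZ_k\,t_kt_{k+1}.$$
Put $\eta=\frac12\log(1/\lambda_*)$ and $s_k=\log(1/t_k)-\eta k$. For large $k$ we have $s_k>0$ by (R), and
$$\ell s_{k+2}-s_{k+1}-s_k\ge\eta(2-\ell)k-o(k)\ge0.$$
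Since $\ell\tau^2=\tau+1$, induction gives $s_k\ge\kappa\tau^k$ for some $\kappa>0$.

The bound on $|U_{k+1}|$ also reads $X_{k+1}\le CZ_kt_{k+1}^{2-\ell}/\nu_k$. Multiplying by (8), we obtain
$$\Lambda_{k+1}^{2\ell}\le X_{k+1}^2\le e^{o(k)}\,t_{k+1}^{2-\ell}.$$
This proves (b). ∎

### Qualitative decay for $\ell=2$

From here to the end of §5, $\ell=2$, so that $Z_k=X_k\beta_k$. Let $\theta_k\le1$ be the supremum of $[J:T_k]$ over all return domains $J$ of $T_k$, including the central one.

Every cell lies in a return domain, so $[V:T]\preceq\nu\theta$. Thus (7) gives $X_{k+1}\le CX_k\theta_k/\nu_k$, which we multiply by (8). The last bound in (7) can also be used directly. The two results are
$$\Lambda_{k+1}^4\le CZ_k\theta_k,\qquad \Lambda_{k+1}^2\,\lambda_{n_{k+1}}\le CZ_k.\tag{12}$$

**Corollary 5.** $Z_k\to0$ *and* $\Lambda_k\to0$.

*Proof.* Fix $z>0$ and suppose $Z_{k+1}\ge z$. Then $X_{k+1}\ge z$. By (8), $\nu_k\ge z/C$ and $X_k\le C$. Hence
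$$|U_{k+1}|/|U_k|=\nu_k^2X_{k+1}/X_k\ge z^3/C,$$
and (3) gives $|V|\ge z^3t_k/C$.

Every $B$ in the definition of $\gamma_k$ satisfies $[V:B]\le[V:\widetilde V]\le(1+\lambda_*)/2$. After rescaling by $t_k$, the pairs $(V,B)$ therefore lie in a compact set, depending on $z$, on which (2) is strict. So $\gamma_k\le\gamma(z)<1$.

It follows that there is $\gamma'<1$ with $Z_{k+1}\le\max(z,\gamma'Z_k)$ for all large $k$. Thus $\limsup Z_k\le z$. As $z$ is arbitrary, $Z_k\to0$, and (12) gives $\Lambda_k\to0$. ∎

## 5. The sharp rate for $\ell=2$

Put $\delta_k=\Lambda_{k-1}+\Lambda_k\to0$. In this section $x\preceq y$ means $x\le(1+C\delta_k)y$. By (5), all earlier estimates remain valid with this meaning, and $h$ has distortion at most $1+C\delta_k$.

**Lemma 6.** $\theta_{k+1}\le C\Lambda_k^{\,2^{-N_k-1}}$.

*Proof.* For $1\le i\le N$ we have $|v|<a_i$, so
$$\frac{a_{i+1}^2}{a_i^2}\preceq\frac{a_i-\sigma v}{a_{i-1}-\sigma v}\le\frac{2a_i}{a_{i-1}}.$$
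By induction, $s:=[I:S]\le3\Lambda_k^{2^{-N}}$. It remains to show that $\theta_{k+1}\le C\sqrt s$, and we may assume $s$ is small.

Every landing domain $Y\subset S$ of $I$ has $[Y:S]\preceq s$, so $[h^{-1}Y:h^{-1}S]\preceq s$. Rescale so that $t_{k+1}=1$. Let $J'$ be any return domain of $I$, and let $x^2<y^2$ be the endpoints of $(J')^*$, with $0\le x<y$. By (1),
$$y^2-x^2\le Cs(1-y^2).$$
If $y\le1/2$ this gives $|J'|\le C\sqrt s$. If $y\ge1/2$ it gives $|J'|\le Cs(1-y)$. In both cases $[J':I]\le C\sqrt s$. ∎

To obtain the exact contraction factor we change $Z_k$ by a bounded amount. With $J$ running over the non-central return domains of $T_k$, put
$$b_k=\max\Big(\frac{\beta_k}2,\ \sup_J\,[J^*:((t_k')^2,\infty)]\Big),\qquad \rho_k=\frac{X_{k+1}b_{k+1}}{X_kb_k}.$$
Then $Z_k/2\le X_kb_k\le Z_k$.

**Proposition 7.** *With $q_k=\frac12(1+C\delta_k)$,*
$$\rho_k\le\begin{cases}\max(q_k,\;C\theta_k)&\text{if }N_k=0,\\ \max(q_k^{N_k},\;C\Lambda_k)&\text{if }N_k\ge1.\end{cases}$$

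*Proof.* Normalize $t=1$ and put
$$m(W)=\max\Big(\tfrac12[W:S(W|V)],\ [W:\mathbb R(W|V)]\Big).$$
If $W=P(J')$, the distortion bound for $h$ gives
$$\chi\big((J')^*:((t_{k+1}')^2,\infty)\big)\preceq\frac{|W|}{\operatorname{dist}(W,V)}=\chi(W:\mathbb R(W|V)).$$
By (1) and (9), $b_{k+1}\preceq\sup_Wm(W)$. Also $|U_{k+1}|/|U_k|\preceq|V|/2$. Therefore
$$\rho_k\preceq\sup_W\rho(W),\qquad \rho(W):=\frac{|V|\,m(W)}{2\nu^2b}\le\frac{2\,\Pi(W)}{\nu^2\beta}.\tag{13}$$

Let $Y=\pm(y,y')\subset\pm A^0$ be a landing domain of $I$. By (6) and submultiplicativity, $[Y^*:(a_1^2,\infty)]\preceq\nu b$. By (1), $(y'^2-y^2)/(y^2-a_1^2)\preceq4\nu b$. Hence
$$|Y|\preceq2\nu b\,\frac{y^2-a_1^2}y\le2\nu b\,y\le 2\nu b.\tag{14}$$

**Suppose $N=0$.** Then $a_1=\nu$ and $S=T$. There are four cases.

(i) *$W=I$.* Let $y=\operatorname{dist}(0,V)$. Then
$$[I:\mathbb R(I|V)]=\frac\nu{y+\sqrt{y^2-\nu^2}},\qquad \tfrac12[I:S(I|V)]\le\frac\nu{2y}.$$
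Both are at most $\nu y/(2(y^2-\nu^2))$. By (14), $|V|m(I)\preceq\nu^2b$, so $\rho(I)\preceq\frac12$.

(ii) *$\widetilde V\cap\widetilde W=\emptyset$.* By (6) and (1), $|V|+|W|\preceq4\nu\operatorname{dist}(V,W)$. With (14) this gives
$$|V|\,[W:\mathbb R(W|V)]\le\frac{|V||W|}{4\operatorname{dist}(V,W)}\preceq\nu\,\frac{|V||W|}{|V|+|W|}\le\frac\nu2\max(|V|,|W|)\preceq\nu^2b.$$
Also $\frac12|V|[W:S(W|V)]\preceq\frac12\nu|V|\preceq\nu^2b$. So $\rho(W)\preceq\frac12$.

(iii) *$W\ne I$ and $\widetilde V\subset\widetilde W$.* By (11) and (13), $\rho(W)\le C\theta_k$.

(iv) *$\widetilde W\subset\widetilde V$.* The map $G^p:\widetilde V\to T$ sends $V$ to $I$, and sends $W$ to a landing domain $Y\ne I$. By Lemma 3 and (6),
$$[W:S(W|V)]\preceq[Y:T(Y|I)]\preceq\nu\beta.$$
Since $[V:T]\preceq\nu\theta_k$, (13) gives $\rho(W)\le C\theta_k$.

**Suppose $N\ge1$.** If $W\ne I$, then $\widetilde W\subset S\subset T'$. So (10), (11) and (13) give $\rho(W)\le C\Lambda_k$.

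If $W=I$ occurs, then $I\subset P(I)$, so $\sigma v<0$. On the layers with $i\ge1$ we have $\sigma P(x)>0$, and hence
$$2|P(x)|\le2|P(x)-v|\preceq2x^2|h'(x^2)|=|xP'(x)|.$$
Thus $P$ expands the metric $dx/|x|$ on these layers by at least $2/(1+C\delta_k)$.

Write $V=\pm(y,y')$ and apply (14) to $P^NV$. We get
$$\frac{|V|}y\preceq2\nu b\,\Big(\frac{1+C\delta_k}2\Big)^N .$$
Since $m(I)\le[I:(-y,y)]=\nu/y$, it follows that $\rho(I)\preceq((1+C\delta_k)/2)^N$. Enlarging $C$ absorbs the remaining factors. ∎

### Proof of Theorem 1(a)

If $N\le1/\delta_k$, then $q_k^N\le C2^{-N}$. Otherwise $q_k^N\le(2/3)^{1/\delta_k}\le C\delta_k$. So in all cases
$$\rho_k\le C(2^{-N_k}+\delta_k).\tag{15}$$

Call $k$ *exceptional* if $\rho_k>q_k$. By Proposition 7, a large exceptional $k$ has $N_k=0$ and $\theta_k\ge1/C$. By Lemma 6 and Corollary 5, $N_{k-1}\to\infty$ along the exceptional $k$. Hence $k-1$ is not exceptional, and (15) shows that $\rho_{k-1}\rho_k\to0$ along these $k$.

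Group each large exceptional $k$ with $k-1$, and leave the other indices as singletons. Over each group the product of the $\rho_j/q_j$ is at most $1$. Therefore
$$Z_k\le C\,2^{-k}\prod_{j<k}(1+C\delta_j).$$
Since $\delta_j\to0$, $Z_k$ decays exponentially. By (12), so do $\Lambda_k$ and $\delta_k$. The product therefore converges, and
$$Z_k\le C\,2^{-k}.\tag{16}$$

If $(N_k)$ is unbounded, then by (15) the product of the $\rho_j/q_j$ is at most $1/2$ for infinitely many groups. In that case
$$Z_k=o(2^{-k}).\tag{17}$$

By (12) and (16), $\lambda_{n_k+1}^2\lambda_{n_k}\le C2^{-k}$. In particular $\nu_k^2\nu_{k-1}\le C2^{-k}$. Multiplying these inequalities gives $t_k^3\le C^k2^{-k^2/2}$, which is the stated bound on $|I^{n_k}|$.

It remains to prove the first estimate. Choose $\kappa>0$ with $\Lambda_k\le e^{-2\kappa k}$ for large $k$. By (12), (15) and Lemma 6,
$$\Lambda_{k+2}^4\le CZ_{k+1}\theta_{k+1}\le CZ_k\Big(2^{-N_k}\exp(-\kappa k2^{-N_k})+\delta_k\Big).$$
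If $(N_k)$ is bounded, the bracket is exponentially small, and we use (16). If $(N_k)$ is unbounded, the bracket is $O(1/k)$ because $xe^{-\kappa kx}\le1/(\kappa k)$, and we use (17). In both cases $\Lambda_{k+2}^4=o(2^{-k}/k)$. ∎

## 6. Optimality

Let $f_c(x)=|x|^\ell+c$. We use rotation-like combinatorics, studied in [GS, BKP], and include a construction. Write $d_k=|v_k|$.

**Lemma 8.** *For every sequence $(N_k)_{k\ge0}$ of non-negative integers there are compact intervals $\Delta_0\supset\Delta_1\supset\cdots$, with $\Delta_k$ depending only on $N_0,\dots,N_{k-1}$, having the following property. For $c\in\bigcap\Delta_k$, the map $f_c$ satisfies our standing assumptions, has the prescribed $N_k$, and*
$$\sigma_kv_k<0,\qquad P_{k+1}=P_{k-1}\circ P_k^{N_k+1}\qquad(P_{-1}=f_c^2,\ P_0=f_c^3).$$
*The numbers $t_0,\dots,t_k$ are given by continuous functions on $\Delta_k$.*

*Proof.* We construct $\Delta_k$, a sign $\sigma_k$, and continuous functions $0<t_k'<t_k$ on $\Delta_k$ such that:

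1. $P_k$ is strictly monotone on $[0,t_k']$, and $P_k(t_k')=\sigma_kt_k$.
2. $-\sigma_kP_k(0)/t_k$ lies in $[0,1]$ and takes the values $0$ and $1$ at the two ends of $\Delta_k$.
3. $P_{k-1}$ maps a continuously varying interval $J_k\subset[t_k',t_k]$ homeomorphically onto $[-t_k,t_k]$.

*Start.* Let $-t_0$ be the negative fixed point. At $c=-2^{1/(\ell-1)}$ we have $f^2(0)=f^3(0)>t_0$, and at $c=-1$ we have $f^2(0)=0$. Increase $c$ from the first value until $f^2(0)=t_0$ for the first time; there $f^3(0)=-t_0$. Before that moment, define $t_0'\in(0,t_0)$ by $f^2(t_0')=t_0$, and put $J_0=[t_0',t_0]$ and $\sigma_0=-1$. The intermediate value theorem gives $\Delta_0$.

*Step.* Write $N=N_k$. Let $\pi:[0,t_k]\to[0,t_k']$ be the inverse branch of $\sigma_kP_k$. Put $a_i=\pi^i(t_k)$, $t_{k+1}=a_{N+1}$, and
$$V^+=\pi^N\big((P_{k-1}|J_k)^{-1}[-t_{k+1},t_{k+1}]\big)\subset(a_{N+1},a_N).$$
By property 2, on some parameter subinterval $d_k$ stays in $V^+$ and passes from one end of it to the other.

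On that subinterval define $t'_{k+1}\in[0,t_k']$ by $\sigma_kP_k(t_{k+1}')=-\min V^+$. Then $P_{k+1}$ is monotone on $[0,t_{k+1}']$, and $P_{k+1}(t_{k+1}')=\sigma_{k+1}t_{k+1}$ for a fixed sign $\sigma_{k+1}$. The ratio $-\sigma_{k+1}P_{k+1}(0)/t_{k+1}$ passes from $-1$ to $1$, and $t_{k+1}'=0$ only where this ratio is $-1$. Choose $\Delta_{k+1}$ so that property 2 holds.

Let $J_{k+1}$ be the preimage of $[-t_{k+1},t_{k+1}]$ under $P_k|[0,t_k']$. It lies in $(t_{k+1}',t_{k+1})$, so property 3 holds.

*The limit.* Let $c\in\bigcap\Delta_k$. Since $d_k\in V^+$, induction shows that $P_k|T_k'$ and $P_{k-1}|\pm\operatorname{int}J_k$ are branches of the first return map to $T_k$. It also shows that the intervals $(-a_i,a_i)$ form the principal nest.

Suppose $t_k\not\to0$. The return times of $0$ tend to infinity, so all iterates are monotone on $(0,\lim t_k)$. As there are no wandering intervals, the critical orbit eventually lies in finitely many intervals on which all iterates are monotone. This is impossible, because $J_{k+1}\subset(d_{k+2},d_k)$ contains a preimage of $0$ for every $k$.

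So $t_k\to0$. Hence $0$ is recurrent and non-periodic, and $f_c$ is non-renormalizable. ∎

### Estimates for these maps

For $f_c$ we may take $\omega=0$ in Lemma 2. In the next three formulas the constants depend only on $\ell$, provided $\nu_{k-2},\nu_{k-1}\le1/2$, and in (20) also $\nu_k\le1/2$.

The distortion of $h_k$ is $e^{O(\nu_{k-1})}$. Put
$$K_k=|h_k'(0)|,\qquad M_k=K_kd_{k-1}.$$
Since $\sigma_kv_k<0$, for $0\le i\le N_k$ we have
$$K_ka_{i+1}^\ell=(a_i+d_k)\,e^{O(\nu_{k-1})},\qquad\text{in particular}\quad K_k(t_k')^{\ell}\asymp t_k.\tag{18}$$

For $\ell=2$ this gives $\Lambda_k^2\le C/(M_k\nu_{k-1})$, because $d_{k-1}<t_{k-1}$. The proof of (8) gives $\Lambda_k^2\le C\nu_{k-1}$. Hence
$$\nu_k\le\Lambda_k\le C_0M_k^{-1/4}\qquad(\ell=2).\tag{19}$$

Let $N=N_k$ and $x_i=|P_k^{i+1}(0)|\in A^{N-i}$, so that $x_0=d_k$. For $i<N$,
$$|P_k'(x_i)|=\ell\,\frac{x_{i+1}+d_k}{x_i}\,e^{O(\nu_{k-1})}.$$
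At the last point,
$$|P_{k-1}'(x_N)|=\ell\,\frac{|v_{k+1}-v_{k-1}|}{x_N}\,e^{O(\nu_{k-2})}.$$
Since $d_{k+1}/d_{k-1}<\nu_k$, the chain rule gives
$$\frac{M_{k+1}}{M_k}=\ell^{N+1}\prod_{i=1}^N\Big(1+\frac{d_k}{x_i}\Big)\;e^{O(\nu_{k-2}+N\nu_{k-1}+\nu_k)}.\tag{20}$$

### Proof of Theorem 2(b)

Take all $N_k=0$, which is the Fibonacci combinatorics. Theorem 1 gives $\sum\nu_k<\infty$, so $M_k\asymp\ell^k$ by (20).

From $P_{k-1}(v_k)=v_{k+1}$ we get $K_{k-1}d_k^\ell\asymp d_{k-1}$. With (18), this gives $(d_k/t_k)^\ell\asymp d_{k-1}/t_{k-1}$, and so $d_k\asymp t_k$. Hence
$$t_{k+1}^\ell\asymp t_k/K_k\asymp\ell^{-k}\,t_kt_{k-1}.$$
For $\ell=2$ this says $\lambda_{k+1}^2\lambda_k\asymp2^{-k}$, so $\lambda_k\asymp2^{-k/3}$. For $\ell<2$ it gives $\log(1/t_k)=O(\tau^k)$, and Theorem 1(b) supplies the opposite bound on $\log(1/\lambda_k)$. ∎

### Proof of Theorem 2(a)

Let $\ell=2$. Fix a finite word $w$ of non-negative integers. Consider the sequences that begin with $w$, continue with zeros up to index $k-1$, and have
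$$N_k=\lceil\log_2k\rceil,\qquad N_{k+1}=0.$$

**Claim.** *For all large $k$, every parameter given by Lemma 8 for such a sequence satisfies*
$$\Lambda_{k+2}\ge\eta_{k+2}\big((k+2)2^{k+2}\big)^{-1/4}.$$

Applying the claim repeatedly, each time to the word already constructed, proves the theorem.

Suppose the claim fails for parameters $c^{(k)}$ with $k\to\infty$. Pass to a subsequence converging to some $c^\infty$. This parameter realizes the sequence $w,0,0,\dots$. Below, constants may depend on $c^\infty$ but not on $k$.

*Before the cascade.* By (20), there is $\zeta\in(0,\frac12)$ such that $M_{j+1}\ge\frac32M_j$ whenever $N_j=0$ and $\nu_{j-2},\nu_{j-1},\nu_j<\zeta$.

At $c^\infty$ we have $\nu_j\to0$ by Theorem 1, and hence $M_j\to\infty$. Fix $j_0$ beyond $w$ such that, at $c^\infty$,
$$\nu_{j_0-2}<\zeta,\qquad \nu_{j_0-1}<\zeta,\qquad C_0M_{j_0}^{-1/4}<\zeta.$$
By continuity, these inequalities also hold at $c^{(k)}$ for large $k$.

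From now on we work at $c^{(k)}$. Induction using (19) gives $\nu_j\le\zeta(2/3)^{(j-j_0)/4}$ for $j_0\le j\le k$. The errors in (20) are therefore summable, and $M_k\asymp2^k$.

*The cascade.* Put $N=N_k$, so that $k\le2^N<2k$, and put $u_i=K_ka_i$. We have $u_0\le M_k$. By (18) and (19), $u_0\asymp\Lambda_k^{-2}\ge M_k^{1/2}/C$. So $k/4\le\log u_0\le k$ for large $k$.

By (18), $u_i/2\le u_{i+1}^2\le3u_i$. Hence
$$\tfrac12u_0^{2^{-i}}\le u_i\le3u_0^{2^{-i}}\qquad(0\le i\le N+1).$$
It follows that
$$K_kt_{k+1}\le K_kd_k\le u_N\le C,\qquad K_kx_i\ge u_{N+1-i}\ge\tfrac12\exp(2^i/16).$$
Thus the product in (20) is bounded. So is $N\nu_{k-1}$. Therefore
$$M_{k+1}\le C\,2^NM_k\le Ck2^k.$$

*After the cascade.* We have $\nu_{k+1}\le\Lambda_{k+1}\le C\sqrt{\nu_k}$, so (18) applies at levels $k+1$ and $k+2$. Since $N_{k+1}=0$, we have $t_{k+2}=t_{k+1}'$ and
$$K_{k+2}=K_{k+1}|P_k'(v_{k+1})|\le CK_{k+1}K_kt_{k+1}\le CK_{k+1}.$$
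Using (18) twice,
$$\Lambda_{k+2}^{-4}\le C(K_{k+2}t_{k+2})^2\le CK_{k+1}^2(t_{k+1}')^2\le CK_{k+1}t_{k+1}\le CM_{k+1}\le Ck2^k.$$
Since $\eta_k\to0$, this contradicts the choice of $c^{(k)}$. The claim and Theorem 2(a) follow. ∎

## References

- [BKP] H. Bruin, G. Keller, M. St. Pierre, *Adding machines and wild attractors*, Ergodic Theory Dynam. Systems 17 (1997).
- [GS] J. Graczyk, G. Świątek, *Induced expansion for quadratic polynomials*, Ann. Sci. École Norm. Sup. 29 (1996).
- [GSS] J. Graczyk, D. Sands, G. Świątek, *Decay of geometry for unimodal maps: negative Schwarzian case*, Ann. of Math. 161 (2005), 613–677.
- [K] O. Kozlovski, *Getting rid of the negative Schwarzian derivative condition*, Ann. of Math. 152 (2000).
- [KN] G. Keller, T. Nowicki, *Fibonacci maps re(aℓ)visited*, Ergodic Theory Dynam. Systems 15 (1995).
- [L1] M. Lyubich, *Combinatorics, geometry and attractors of quasi-quadratic maps*, Ann. of Math. 140 (1994), 347–404.
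- [L2] M. Lyubich, *Dynamics of quadratic polynomials, I–II*, Acta Math. 178 (1997), 185–297.
- [L3] M. Lyubich, *Note on the geometry of generalized parabolic towers*, arXiv preprint, 2002.
- [LM] M. Lyubich, J. Milnor, *The Fibonacci unimodal map*, J. Amer. Math. Soc. 6 (1993).
- [M] M. Martens, *Distortion results and invariant Cantor sets of unimodal maps*, Ergodic Theory Dynam. Systems 14 (1994).
- [MS] W. de Melo, S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.
- [O] J. Olivares-Vinales, *Absolutely continuous invariant measures and the Collet–Eckmann condition for long-branched Sturmian unimodal maps*, arXiv:2608.10655.
- [S] W. Shen, *Decay of geometry for unimodal maps: an elementary proof*, Ann. of Math. 163 (2006), 383–404.
- [SV] S. van Strien, E. Vargas, *Real bounds, ergodicity and negative Schwarzian for multimodal maps*, J. Amer. Math. Soc. 17 (2004), 749–782; erratum, 20 (2007), 267–268.
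- [T] M. Todd, *Distortion bounds for $C^{2+\eta}$ unimodal maps*, Fund. Math. 193 (2007); arXiv:math/0601564.
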